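\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\blank}{\diamond}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Vote}{\operatorname{Vote}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openproblem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Ergodicity of a cellular automaton as a function of the noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cellular automaton (CA) subject to noise is ergodic if it forgets its initial condition. We ask how this property can depend on the amount of noise. For every recursively enumerable set $W$, we construct a one-dimensional CA which, under uniform noise of rate $1/n$ with $n\geq3$, is ergodic if $n\in W$ and has several invariant measures if $n\notin W$. A single CA can therefore undergo infinitely many phase transitions as the noise goes to zero. Moreover, ergodicity is undecidable for one-dimensional probabilistic CA with positive rates, even when only the noise level varies. The proof is self-contained, and rests on a short hierarchical construction in the spirit of G\'acs.

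We also answer three questions of Marcovici, Sablik and Taati. Ergodicity implies uniform ergodicity for positive rates, but not in general. The invariant measure of an ergodic probabilistic CA always has a trivial tail, and hence is spatially mixing. A nilpotent CA can be made non-ergodic by noise.

\medskip
\noindent\emph{Keywords:} Probabilistic cellular automata, noise, ergodicity, phase transitions, self-simulation, undecidability

\smallskip
\noindent\emph{MSC2020:} 60K35; 37B15; 68Q80; 82C26

\renewcommand{\contentsname}{\vspace{-1.5em}}
{\footnotesize\tableofcontents}
\end{abstract}

\section{Introduction}

A \emph{cellular automaton} (CA) $F$ updates a configuration of symbols on $\ZZ^d$ by applying one local rule at all sites at once. Suppose that after each update, every site is overwritten, with probability $\varepsilon$, by a uniformly random symbol. The result is a \emph{probabilistic cellular automaton} (PCA), which we denote by $F_\varepsilon$. It is \emph{ergodic} if its distribution converges to a limit that does not depend on the initial configuration. The set of values of $\varepsilon$ for which this happens is the phase diagram of $F$.

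Every CA is ergodic when $\varepsilon$ is close to $1$. Marcovici, Sablik and Taati~\cite{MST19} showed that several natural families remain ergodic under arbitrarily weak noise, and it is now known that all surjective CA do~\cite{Taa21,MT26}. At the other extreme, there are CA that are non-ergodic for all small $\varepsilon$. They were found by Toom~\cite{Too80} in dimensions $d\geq2$, and by G\'acs~\cite{Gac86,Gac01} in dimension one. These examples suggest that a CA is either stable or unstable against weak noise, and that a stable one loses its memory at a single critical value. Marsan, Sablik and T\"orm\"a~\cite{MaSaTo25} refuted the idea of a single critical value, with a CA that is ergodic for small and for large $\varepsilon$ but not for some value in between. They asked which sets can occur as phase diagrams. To our knowledge, no example with more than two transitions was known.

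A related question is whether ergodicity can be recognized by an algorithm. The classical negative answers (see~\cite{Too00,BMM13}) use systems in which some transitions are forbidden, and do not apply to $F_\varepsilon$. In the presence of positive noise, undecidability has been proven for other properties, such as the stability of a given invariant measure in the zero-noise limit~\cite{MS24}, and the growth of the storage time of a fixed quantum circuit as a function of its noise rate~\cite{DM26}.

We show that any recursively enumerable set of integers can be written into the phase diagram of a one-dimensional CA. In particular, a CA need be neither stable nor unstable against weak noise, and no algorithm can locate the boundary of the ergodic region, even for one fixed CA.

We cannot use G\'acs's theorem as a black box, because we must also prove \emph{ergodicity}, and this requires control over all initial conditions. We therefore build a new automaton. Its architecture is that of G\'acs (see also Gray's guide~\cite{Gra01}): colonies of cells with addresses and clocks simulate a more reliable automaton of the same kind, and the errors are sorted into bursts of increasing scale. Voting among copies goes back to von Neumann~\cite{Neu56}. The use of the recursion theorem with growing colonies, each level running a given machine a little longer, is borrowed from Durand, Romashchenko and Shen~\cite{DRS12}.

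Two ingredients are specific to our construction. First, there is no procedure for repairing colonies or for settling conflicts between them. Incompatible structures simply erase each other, and each simulation is designed so that erasures, however numerous, never produce a symbol that is not justified by the past. This lets us bound the spurious structures first, without knowing how they interact. Second, a fixed amount of redundancy makes the system behave as if it were noiseless on regions whose size is a large power of $1/\varepsilon$. This is enough room for the hierarchy to measure $\varepsilon$ before it has to correct any further error.

The results are stated in Section~\ref{sec:results}, and those that concern general PCA are proven in Section~\ref{sec:ergodicity}. Section~\ref{sec:simulation} describes one level of the hierarchy and is purely combinatorial. The levels are assembled, and the main theorem is proven, in Section~\ref{sec:hierarchy}. Section~\ref{sec:open} lists some open problems.

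\section{Preliminaries and results}

\subsection{Notation and terminology}

We use the terminology of~\cite{MST19}. Let $S$ be a finite alphabet. A PCA on $S^{\ZZ^d}$ updates all sites independently, according to a local rule that gives the law of the new symbol as a function of the symbols in a finite neighbourhood. We denote its transition kernel by $\Phi$, and write $\mu\Phi$ and $\Phi h$ for its action on measures and on functions. It has \emph{positive rates} if every symbol has positive probability whatever the neighbourhood contains.

The PCA is \emph{ergodic} if there is a measure $\pi$ such that $\mu\Phi^t\to\pi$ weakly for every probability measure $\mu$. In that case, $\pi$ is the unique invariant measure. The PCA is \emph{uniformly ergodic} if moreover $\Phi^t(x,[w])\to\pi([w])$ uniformly in $x$, for each cylinder $[w]$.

Given a CA $F$ and $0<\varepsilon\leq 1$, one step of $F_\varepsilon$ consists in applying $F$ and then \emph{hitting} each site independently with probability $\varepsilon$. A site that is hit receives an independent uniform symbol from $S$. Clearly, $F_\varepsilon$ has positive rates.

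\subsection{Summary of results}
\label{sec:results}

\begin{theorem}[Prescribed phase diagrams]
\label{thm:main}
Let $W\subseteq\NN$ be recursively enumerable. There is a one-dimensional CA $F$ with the following property. Let $n\geq3$ be an integer and suppose that $\abs{1/\varepsilon-n}\leq1/4$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $n\in W$, then $F_\varepsilon$ is uniformly ergodic.
\item If $n\notin W$, then $F_\varepsilon$ has at least two invariant measures that are shift-invariant.
\end{enumerate}
\end{theorem}

The same statement follows in every dimension, by letting $F$ act separately on parallel lines. Taking for $W$ the set of even numbers, or the halting set, gives the following.

\begin{corollary}
\label{cor:main}
\begin{enumerate}[label={\rm(\alph*)}]
\item There is a one-dimensional CA for which intervals of ergodicity and of non-ergodicity alternate infinitely often as $\varepsilon\to0$.
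\item There is a one-dimensional CA $F$ for which no algorithm decides, given $n$, whether $F_{1/n}$ is ergodic. In particular, ergodicity is undecidable for one-dimensional positive-rate PCA with rational transition probabilities, even for a fixed alphabet and neighbourhood.
\end{enumerate}
\end{corollary}

\begin{remark}
Consider the finite-range interaction on $\ZZ^2$ that assigns energy $1$ to each violation of the local rule of $F$. By the correspondence of Goldstein, Kuik, Lebowitz and Maes~\cite{GKLM89}, its translation-invariant Gibbs measures at inverse temperature $\beta=\log(1+\abs{S}(1/\varepsilon-1))$ are the translation-invariant space-time evolutions of $F_\varepsilon$. Corollary~\ref{cor:main}(a) thus gives a planar lattice model that switches infinitely often between one and several such Gibbs measures as it is cooled.
\end{remark}

The next three results answer Problem~1, the first part of Problem~4, and Problem~5 of~\cite{MST19}.

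\begin{theorem}[Uniformity of convergence]
\label{thm:uniform}
\begin{enumerate}[label={\rm(\alph*)}]
\item Every ergodic PCA with positive rates is uniformly ergodic.
\item There is a one-dimensional PCA that is ergodic but not uniformly ergodic.
\end{enumerate}
\end{theorem}

A \emph{tail event} is a Borel subset of $S^{\ZZ^d}$ that is invariant under changes at finitely many sites.

\begin{theorem}[Spatial mixing]
\label{thm:tail}
The invariant measure of an ergodic PCA gives probability $0$ or $1$ to every tail event. In particular, it is mixing under the shift.
\end{theorem}

\begin{proposition}[Noise-induced memory]
\label{prop:nilpotent}
There is a one-dimensional CA $F$ such that $F^2$ is constant and $F_{1/3}$ is not ergodic.
\end{proposition}

Theorem~\ref{thm:uniform}(b) disproves a conjecture of~\cite{MST19}. Theorem~\ref{thm:tail} confirms another one, without its hypotheses of positive rates and uniformity, and also answers a question of Coletti and Tisseur~\cite{CT10}.

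\subsection{Ergodicity}
\label{sec:ergodicity}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
(a) Let $\pi$ be the invariant measure and $h$ the indicator of a cylinder. The functions $g_t=\abs{\Phi^th-\pi(h)}$ are continuous, tend to $0$ pointwise, and satisfy $g_{t+1}\leq\Phi g_t$. Hence $\gamma_t=\max g_t$ decreases to a limit $\gamma$. Suppose that $\gamma>\delta>0$. The closed sets $\{x: g_t(x)\leq\delta\text{ for all }t\geq T\}$, $T\in\NN$, cover $S^{\ZZ^d}$. By Baire's theorem, one of them contains a cylinder $[w]$. Since the rates are positive, there is $\kappa>0$ such that $\Phi(x,[w])\geq\kappa$ for all $x$. Therefore, for large $t$,
\[
\gamma_{t+1}\leq\kappa\delta+(1-\kappa)\gamma_t .
\]
In the limit we get $\gamma\leq\delta$, a contradiction.

(b) We add ballistic particles to the coalescing random walks used in~\cite{CM11}. The alphabet is $\{\blank,\mathtt R,\mathtt G_0,\mathtt G_1\}$. Given independent fair bits $\xi_i^t$, set
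\[
X_i^{t+1}=
\begin{cases}
\mathtt G_{\xi_i^{t+1}} & \text{if $X_i^t\in\{\mathtt R,\mathtt G_0\}$ or $X_{i-1}^t=\mathtt G_1$,}\\
\mathtt R & \text{if $X_{i+1}^t=\mathtt R$, $X_i^t=\blank$ and $X_{i-1}^t\neq\mathtt G_1$,}\\
\blank & \text{otherwise.}
\end{cases}
\]
A \emph{guard} $\mathtt G_j$ moves $j$ steps to the right. Guards coalesce but never die. A \emph{runner} $\mathtt R$ moves to the left, leaves a guard behind at each step, and dies if it runs into a guard. The empty configuration is fixed, and a lone runner placed at site $t$ reaches the origin at time $t$. So the PCA is not uniformly ergodic.

Now fix any initial configuration. Once a runner has visited site $i$, the guard that it leaves there stays in $[i,\infty)$, and no runner can pass it. Thus each site is visited by a runner at most once, and $\PP(X_i^t=\mathtt R)\to0$. For $1\leq s<t$, a guard at $(i,t)$ either descends from a guard present at time $t-s$, or was left by a runner in $[i-s,i]$ during the last $s$ steps. For fixed $s$, the probability of the second case tends to $0$ as $t\to\infty$.

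In the first case, the set of sites at time $t-s$ from which the steps $(j,\tau)\mapsto(j+\xi_j^\tau,\tau+1)$ lead to $(i,t)$ is not empty. This set is an interval. As $s$ increases, its length performs a lazy symmetric random walk absorbed at $0$. The probability of the first case therefore tends to $0$ as $s\to\infty$, uniformly in $t$. Hence $\PP(X_i^t\neq\blank)\to0$ for every $i$, and the PCA is ergodic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
For local functions $h$, we have $\Phi^th\to\pi(h)$ pointwise and boundedly, hence in $L^1(\pi)$. Since $\Phi$ is a contraction of $L^1(\pi)$ and local functions are dense, the same convergence in $L^1(\pi)$ holds for every $h\in L^1(\pi)$.

Let $A$ be a tail event. Generate the evolution from $x$ using one independent random variable for each space-time point. Changing finitely many of these variables changes the configuration at time $t$ at finitely many sites. By Kolmogorov's zero-one law, $\Phi^t(x,A)\in\{0,1\}$. The constant $\pi(A)$ is thus an $L^1$-limit of $\{0,1\}$-valued functions, so it equals $0$ or $1$. Tail triviality implies mixing by backward martingale convergence~\cite[Sec.~7.1]{Geo88}.
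\end{proof}

\section{Simulation in presence of erasures}
\label{sec:simulation}

\subsection{Rules, runs and circuits}

Our automata receive an external input, which will carry information about $\varepsilon$. A \emph{rule} is a map $f:A^3\times\Sigma\to A$. Here $A$ is a finite alphabet with a \emph{blank} symbol $\blank$, and $\Sigma$ is a finite set of \emph{readings}, each of which is either \emph{raw} or \emph{final}. We require that $f(\blank,\blank,\blank;s)=\blank$ for all $s$. For two tuples, we write $y\preceq x$ if $y$ is obtained from $x$ by replacing some entries (possibly none) with blanks.

The second coordinate of a point $v\in\ZZ^2$ is its time $t(v)$. Given a \emph{mesh} $(Q,D)$, the \emph{parents} of $v$ are the points $v+(\delta Q,-D)$ for $\delta=-1,0,1$. A \emph{run} of $f$ with this mesh is an arbitrary array $X:\ZZ^2\to A$, together with an array of readings $r:\ZZ^2\to\Sigma$. Let $x$ be the triple of values of $X$ at the parents of $v$. We say that the run is
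\begin{itemize}
\item \emph{exact} at $v$ if $X(v)=f(x;r(v))$,
\item \emph{sound} at $v$ if $X(v)=f(y;r(v))$ for some $y\preceq x$.
\end{itemize}
In particular, a run is sound wherever it is blank. A run with mesh $(Q,D)$ splits into separate runs on the cosets of $Q\ZZ\times D\ZZ$, and each of them can be rescaled to mesh $(1,1)$. Constructions given for mesh $(1,1)$ are applied to other meshes coset by coset.

\paragraph{Circuits.}
A \emph{circuit} with mesh $(Q,D)$ is a finite set of \emph{gates}. A gate $g$ has a position $z_g\in\ZZ^2$ with $-D<t(z_g)\leq0$, and a finite set of values that contains $\blank$. Some of the gates at time $0$ are \emph{outputs}. We place a copy of the circuit at every $v\in\ZZ^2$, so that its gate $g$ sits at $v+z_g$, and call it the circuit of $v$.

Each gate has a function, whose arguments are the reading at its location and the values of certain gates, called its \emph{inputs}. The inputs sit one time step earlier and at most one column away. They are gates of the same copy, or outputs of the circuits of the three parents of $v$. The function must return $\blank$ when all the inputs are blank. A \emph{wire} is a chain of gates each of which copies the previous one.

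When the circuit is meant to simulate a rule with alphabet $A'$, each symbol of $A'$ has a \emph{code}, which is a tuple of values for the outputs. The code of $\blank$ is all blank. A \emph{decoding} map assigns a symbol of $A'$ to every tuple of output values, and sends each code to its symbol.

\paragraph{The rule of a circuit.}
Let $\Lambda$ be either $\ZZ^2$ or $Q\ZZ\times D\ZZ$. The \emph{address} of a gate $g$ is the class of $z_g$ modulo $\Lambda$. We define a rule with mesh $(1,1)$. A non-blank symbol consists of an address $\alpha$ and of values, not all blank, for the gates with that address. If this symbol is at $u$, we say that it \emph{belongs} to the coset $u-\alpha$ of $\Lambda$. It gives the values of the gates at $u$ of the circuits of the points of that coset. All the other gates at $u$ are considered blank, and so are all the gates at a blank site.

If the non-blank parents of $u$ all belong to one coset, the rule evaluates the gates at $u$ of that coset and stores the results (or $\blank$, if they are all blank). Otherwise, it returns $\blank$. This does not depend on the absolute position of $u$. When $\Lambda=\ZZ^2$, all the copies of the circuit run side by side. When $\Lambda=Q\ZZ\times D\ZZ$, misaligned copies erase each other. The following facts are immediate for a run $X$ of this rule.
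\begin{enumerate}[label={\rm(G\arabic*)}]
\item If $X$ is sound at $u$, then each gate at $u$ has the value that its function takes after some of its inputs are replaced with blanks.
\item If $X$ is exact at $u$, and the non-blank parents of $u$ belong to $v+\Lambda$, then each gate at $u$ of the circuit of $v$ has the value that its function takes on its actual inputs.
\item If $X$ is sound on the circuit of $v$, and a gate of this circuit is non-blank, then some parent of $v$ has a non-blank output.
\end{enumerate}
The \emph{decoded run} $Y$ has mesh $(Q,D)$. For every $v\in\ZZ^2$, the symbol $Y(v)$ is the decoding of the outputs of $v$. Its readings are denoted by $r'$ and will be specified in each case.

\subsection{Voting}

Let $f'$ be a rule and $b\geq1$ an integer. We describe a circuit that simulates $f'$ and tolerates one burst of errors of diameter $b$. Set $h=40b$ and $D=4h+1$. The mesh is $(1,D)$, and $\Lambda=\ZZ^2$. The indices $i,j$ range over $\{0,\ldots,4\}$.
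\begin{itemize}
\item Output $j$ is at $(jh,0)$ and holds a symbol of $f'$. The code of a symbol consists of five copies of it. A tuple decodes to the symbol that occurs in it at least three times, and to $\blank$ if there is none.
\item \emph{Source} $i$ is at $(ih,-4h)$. It collects the triple formed by output $i$ of the three parents. If this triple is all blank, the source is blank. Otherwise, it stores the triple and the local reading.
\item Wire $(i,j)$ leads from source $i$ to output $j$ through the points $(jh+\lfloor(i-j)u/4\rfloor,-u)$, for $u=4h,\ldots,1$. We count the source as part of the wire.
\item Output $j$ forms a triple $y$. Its entry $y_\delta$ is the symbol that appears in position $\delta$ on at least four of the five incoming wires, and is $\blank$ if there is none. The output is $f'(y;s)$, where $s$ is the local reading if that is final, and the reading carried by wire $(0,j)$ otherwise. If the latter is needed and the wire is blank, the output is blank.
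\item One more wire keeps output $0$ of the middle parent in column $0$ up to time $0$.
\end{itemize}
We denote the rule of this circuit by $\Vote_b[f']$. The decoded readings are $r'(v)=r(v+(0,1-D))$.

We say that an array of readings is \emph{compatible} with a set $\Gamma$ on a box $B$ if either it is constant and final on $B$, or it is raw on $B$ and $\Gamma=\varnothing$.

\begin{lemma}
\label{lem:vote}
Let $X$ be a run of $\Vote_b[f']$ and $Y$ the decoded run. Let $B$ be the ball of radius $1000b$ around $v$, and $\Gamma$ a set of diameter at most $b$, in the maximum norm. Assume that $r$ is compatible with $\Gamma$ on $B$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $X$ is sound on $B\setminus\Gamma$, then $Y$ is sound at $v$.
\item If $X$ is sound on $B$ and $X(v)\neq\blank$, then $Y(w)\neq\blank$ for some $w\in B$ with $t(w)<t(v)$.
\item If $X$ is exact on $B\setminus\Gamma$, then $Y$ is exact at $v$.
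\item If $X$ is exact on $B$ and $Y(v-(0,D))\neq\blank$, then $X$ is non-blank on $v+\{0\}\times[-D,0]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $v=0$. The box $B$ contains the circuits of $v$ and of its ancestors of generations $1,2,3$, which are shifted by at most three columns. Call an index $j$ \emph{spoiled} if $\Gamma$ comes within horizontal distance $15b$ of column $jh$. At most one index is spoiled.

Suppose that in one of these circuits, $\Gamma$ meets two distinct wires $(i,j)$ and $(i',j)$, at parameters $u$ and $u'$. Then $\abs{u-u'}\leq b$ and $\abs{(i-j)u-(i'-j)u'}\leq4(b+1)$. Hence $\abs{i-i'}u\leq12b$, and $j$ is spoiled. So if $j$ is not spoiled, then $\Gamma$ avoids output $j$ and meets at most one of the wires that lead to it.

(a) Consider a non-blank output of $v$ whose index is not spoiled. By (G1), on a wire from source $i$ that avoids $\Gamma$, every non-blank entry equals output $i$ of the corresponding parent. A non-blank $y_\delta$ appears on four wires, at least three of which avoid $\Gamma$. It therefore equals the value of $Y$ at parent $\delta$. By compatibility, the reading used is $r'(v)$. So the output has the form required by soundness. If $Y(v)\neq\blank$, then $Y(v)$ equals such an output.

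(b) The point $v$ carries a non-blank gate of some circuit. By (G3), some $w'$ with $t(w')<t(v)$ has a non-blank output. By the argument of (a) with $\Gamma=\varnothing$, the run $Y$ is non-blank at a parent of $w'$. All the points involved are in $B$.

(c) Call $w$ \emph{clean} if its five outputs are equal. If $\Gamma$ avoids the circuit of $w$, then its five outputs receive the same data, and $w$ is clean. Since $b<D$, there is a generation among $1,2,3$ whose circuits all avoid $\Gamma$. We show by induction that in each later generation, every output with an unspoiled index equals $f'$ applied to the values of $Y$ at the parents, with the reading $r'$.

Let $j$ be unspoiled and let $w$ be one of the parents. All the unspoiled outputs of $w$ equal $Y(w)$. If $w$ is clean, the only wire into $j$ that can fail to deliver $Y(w)$ is one that meets $\Gamma$. If $w$ is not clean, then $\Gamma$ meets its circuit, and so lies at times at most $t(w)+b$. It can then meet a wire of the current circuit only within distance $b$ of its source, and the index of this source is spoiled. So only the wire from the spoiled source can fail. In both cases, four wires deliver $Y(w)$. If the readings are final, output $j$ uses the right one. If they are raw, then all the parents are clean, and wire $(0,j)$ delivers $r'$ unless the three parents are blank. This completes the induction.

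(d) The point $v-(0,D)$ is clean, so its output $0$ is non-blank. The last wire of the list copies it.
\end{proof}

\subsection{Colonies}

Voting enlarges the alphabet. The next circuit reduces it, by spreading a symbol over $Q$ sites. It also aggregates the readings.

\paragraph{Readings.}
For $L\geq1$, let $\Sigma(L)$ consist of the raw readings $0,1,\ldots,L$ and the final readings $\overline1,\ldots,\overline L$. A raw reading is a number of successes in $L$ trials of probability $\varepsilon/2$. A final reading is an estimate of $1/\varepsilon$. With $L'=QL$, define $\psi:\Sigma(L)^Q\to\Sigma(L')$ as follows. If some argument is final, $\psi$ returns the first such argument. Otherwise, let $N$ be the sum of the arguments. If $N>0$ and there is an integer $\nu$ with
\begin{equation}
\label{eq:settle}
1\leq\nu\leq (L')^{1/10}\qquad\text{and}\qquad\abs{L'/(2N)-\nu}<1/2,
\end{equation}
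then $\psi$ returns $\overline\nu$. If not, it returns $N$.

\paragraph{Programs.}
Fix a universal Turing machine $\mathcal U$ with one tape divided into several tracks. Let $f'$ be a rule with readings $\Sigma(L')$. Suppose that its non-blank symbols are coded by words in $\{0,1\}^Q$, that a decoding map is given on $\{0,1\}^Q$, and that a reading fits in $Q$ bits. On the tape, the blank symbol is written as a row of dashes.

A word $p$ of length at most $Q$ is a \emph{program of width $Q$} for $f'$ if the following holds. Start $\mathcal U$ on $Q$ squares, with marked ends, whose tracks hold $p$, a reading $s$, and three words that decode to a triple $y$. Then $\mathcal U$ halts within $Q^2$ steps, without leaving these squares, and its first track holds the code of $f'(y;s)$, or dashes if this symbol is blank.

\paragraph{The circuit.}
The mesh is $(Q,D)$ with $D=Q^2+3Q+2$, and $\Lambda=Q\ZZ\times D\ZZ$. The outputs are at $(i,0)$ for $0\leq i<Q$ and hold bits. A tuple of outputs that contains a blank decodes to $\blank$. We number the rows of the circuit from $1$ to $D$.
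\begin{enumerate}[1.]
\item \emph{Transport.} For each parent $\delta$ and each $i$, a wire brings output $i$ of that parent from column $i+\delta Q$ to column $i$ in $Q$ steps. It keeps it there until row $D$.
\item \emph{Scan.} The gate in column $i$ and row $Q+1+i$ holds a set $J\subseteq\{-1,0,1\}$ and a partial result for $\psi$. It takes $J$ from the previous scan gate (the full set if $i=0$) and removes the parents whose $i$th bit is blank. It adds the local reading to the partial result, which is a partial sum or the first final reading met. The gate is blank if $J$ becomes empty or if the previous scan gate is blank.
\item \emph{Broadcast.} By row $3Q$, wires have copied the value of the last scan gate to each of the columns $0,\ldots,Q-1$.
\item \emph{Computation.} In row $3Q+1$, the gate in column $i$ forms square $i$ of the initial tape of $\mathcal U$. This tape holds $p$, the value of $\psi$, the words of the parents in $J$, and dashes for the other parents. The gate is blank if the broadcast value is blank, or if the $i$th bit of a parent in $J$ is blank. The next $Q^2$ rows form the space-time diagram of $\mathcal U$. A gate in these rows is blank as soon as \emph{one} of its inputs is blank. Finally, output $i$ is the bit on the first track of square $i$. It is blank if that square is blank or carries a dash.
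\end{enumerate}
We call the rule of this circuit the \emph{colony rule}. It is defined for every word $p$, and its alphabet does not depend on $p$. The number of gates with a given address is bounded by an absolute constant. The decoded reading $r'(v)$ is $\psi$ applied to the values of $r$ at the $Q$ scan gates of $v$.

In the rest of this section, distances are measured in the norm $\max\{\abs{i}/Q,\abs{t}/D\}$, and $B(v,\rho)$ is the ball of radius $\rho$ around $v$. A run of the colony rule is \emph{regular} at $u$ if it is exact at $u$, and $X(u)$ is blank or belongs to the coset $\Lambda$ itself.

\begin{lemma}
\label{lem:colony}
Let $p$ be a program of width $Q$ for $f'$. Let $X$ be a run of the colony rule, $Y$ the decoded run, and $B=B(v,5)$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $X$ is sound on $B$, then $Y$ is sound at $v$.
\item If $X$ is sound on $B$ and $X(v)\neq\blank$, then $Y(w)\neq\blank$ for some $w\in B$ with $t(w)<t(v)$ in the coset to which $X(v)$ belongs.
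\item If $v\in\Lambda$ and $X$ is regular on $B$, then $Y$ is exact at $v$.
\item If, in addition to the hypotheses of {\rm(c)}, $Y(v-(0,D))\neq\blank$, then $X$ is non-blank on $v+[0,Q)\times[-D,0]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $X$ is sound on the circuit of $v$ and that some output of $v$ is non-blank. Then the last scan gate is non-blank, and hence so are all the scan gates. Therefore the scan yields the reading $r'(v)$, together with a set $J$ of parents all of whose outputs are non-blank. Let $y$ agree with $Y$ at the parents in $J$ and be blank at the others. By (G1) and induction on the rows, every non-blank gate of stages 3 and 4 has the value that it has in the undisturbed computation on $y$ and $r'(v)$. So $f'(y;r'(v))\neq\blank$, and every non-blank output is the corresponding bit of its code.

This proves (a). It also shows that $Y$ is non-blank at a parent of $v$. Applying this to the point with a non-blank output that (G3) provides, we get (b).

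Under the hypotheses of (c), fact (G2) applies to the whole circuit of $v$. Then $J$ consists of all the parents that have no blank output, and $Y$ is blank at the others. This gives (c). The transport wires from the middle parent give (d).
\end{proof}

\subsection{One level of the hierarchy}

We combine colonies with \emph{two} layers of voting. A burst creates misaligned colonies, which erase the legitimate ones for as long as they survive. The first layer makes them disappear within a distance $a$. The second layer, whose size is chosen after $a$, restores what they have erased. Set
\[
b_1=11,\qquad a=1000b_1+10,\qquad b_2=5a,\qquad M=(160b_1+1)(160b_2+1).
\]
Let $f'$ be a rule, and $p$ a program of width $Q$ for $\Vote_{b_1}[\Vote_{b_2}[f']]$. A run $X$ of the colony rule decodes successively to runs $X'$, $X''$ and $Y$. The last one is a run of $f'$ with mesh $(Q,MD)$. Its readings are
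\begin{equation}
\label{eq:readings}
r'(v)=\psi\big(r(v+z_0),\ldots,r(v+z_{Q-1})\big),\qquad z_i=(i,\,Q+1+i-MD).
\end{equation}
The readings of $X'$ and $X''$ are translates of $r'$ by vectors of norm at most $M$.

\begin{proposition}
\label{prop:level}
There is an absolute constant $c\geq\max\{M,a+5\}$ with the following property. Let $B=B(v,c)$, and assume that $r'$ is compatible with $\Gamma$ on $B$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $\Gamma$ has diameter at most $1$ and $X$ is sound on $B\setminus\Gamma$, then $Y$ is sound at $v$.
\item If moreover $X(v)\neq\blank$ and $v$ is at distance more than $a$ from $\Gamma$, then $Y(w)\neq\blank$ for some $w\in B$ with $t(w)<t(v)$ in the coset of $\Lambda$ to which $X(v)$ belongs.
\item If $v\in\Lambda$, $\Gamma$ has diameter at most $3a$, and $X$ is regular on $B\setminus\Gamma$, then $Y$ is exact at $v$.
\item If $v\in\Lambda$, $X$ is regular on $B$, and $Y(v-(0,MD))\neq\blank$, then $X$ is non-blank on $v+[0,Q)\times[-MD,0]$.
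\end{enumerate}
\end{proposition}

\begin{proof}
Choose $c$ so large that all the boxes used below, and their translates by vectors of norm at most $M$, lie in $B$. The assertions about $X'$ and $X''$ are meant within these boxes.

(a) By Lemma~\ref{lem:colony}(a), $X'$ is sound outside the $5$-neighbourhood of $\Gamma$, which has diameter at most $b_1$. By Lemma~\ref{lem:vote}(a), $X''$ is sound without exception, and then so is $Y$.

(b) Lemma~\ref{lem:colony}(b) gives an earlier point $w'$ in the right coset, within distance $5$ of $v$, with $X'(w')\neq\blank$. By the choice of $a$, the run $X'$ is sound within distance $1000b_1$ of $w'$. So Lemma~\ref{lem:vote}(b) gives a point at which $X''$ is non-blank. Since $X''$ is sound even near $\Gamma$, the same lemma applies again and gives $w$. Neither step leaves the coset of $w'$.

(c) By Lemma~\ref{lem:colony}(c), $X'$ is exact at the points of $\Lambda$ at distance more than $5$ from $\Gamma$. By Lemma~\ref{lem:vote}(c) with no burst, $X''$ is exact at the points of $\Lambda$ at distance more than $a$ from $\Gamma$. The remaining points form a set of diameter at most $5a=b_2$. A second application of Lemma~\ref{lem:vote}(c) concludes.

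(d) Now $X'$ and $X''$ are exact on $\Lambda$. Apply Lemma~\ref{lem:vote}(d) to $X''$ and then to $X'$ along the column of $v$, and finally apply Lemma~\ref{lem:colony}(d).
\end{proof}

\begin{remark}[Initial conditions]
\label{rem:start}
Say that a run of the rule of a circuit \emph{starts at time $0$} if it is blank at negative times, its only non-blank gates at time $0$ are outputs, and the outputs of each $v$ with $t(v)=0$ form a code. In Proposition~\ref{prop:level}, we ask this of $X$, $X'$ and $X''$. By convention, such runs and their decodings are regarded as exact at time $0$.

All the statements above remain true, with $t(w)<t(v)$ replaced by $t(w)\leq\max\{t(v)-1,0\}$. Indeed, if $t(v)\neq0$, the gates of the circuit of $v$ at times $\leq0$ and their inputs are blank, so (G1)--(G3) still hold for this circuit. If $t(v)=0$, there is nothing to prove about $Y$ at $v$, and the proofs use only two facts about its outputs. One is that $v$ is clean, in the case of voting. The other is that a non-blank output leads to a non-blank value of $Y$, which is now $Y(v)$ itself.
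\end{remark}

\section{The hierarchy: proof of Theorem~\ref{thm:main}}
\label{sec:hierarchy}

\subsection{The automaton}

Let $Q$ be a large integer. It depends on $W$, but not on $n$ or $\varepsilon$. For $k\geq0$, set
\[
Q_k=2^kQ,\qquad D_k=Q_k^2+3Q_k+2,\qquad L_k=\prod_{j<k}Q_j,\qquad T_k=\prod_{j<k}MD_j .
\]
Fix a machine that enumerates $W$, and let $W_k$ be the set of numbers that it prints in its first $k$ steps.

\begin{lemma}
\label{lem:fixed}
For all large $Q$, there are rules $f_k$ with readings $\Sigma(L_k)$, and programs $p_k$ of width $Q_k$ for $\Vote_{b_1}[\Vote_{b_2}[f_{k+1}]]$, such that the following holds for every $k\geq0$. The rule $f_k$ returns $\blank$ when the reading is $\overline\nu$ with $\nu\in W_k$. For all other readings, it agrees with the colony rule of width $Q_k$ and program $p_k$.
\end{lemma}

\begin{proof}
Let $A_k$ be the alphabet of the colony rule with width $Q_k$ and readings $\Sigma(L_k)$. A symbol of $A_k$ consists of an address and a bounded number of gate values, so its binary length is polynomial in $k$ and $\log Q$. The same holds after two layers of voting, since their size is an absolute constant. We code symbols by self-delimiting words of this length, padded with zeros. The decoding map ignores the padding and sends invalid words to $\blank$.

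Given the text $\mathsf P$ of an algorithm, let $p(\mathsf P,Q,k)$ be a word that instructs $\mathcal U$ to evaluate $\Vote_{b_1}[\Vote_{b_2}[f]]$, where $f$ is the map on $A_{k+1}^3\times\Sigma(L_{k+1})$ computed by $\mathsf P$ with parameters $(Q,k+1)$. Consider the algorithm that, given $(\mathsf P,Q,k)$, evaluates the rule described in the statement with $p(\mathsf P,Q,k)$ in place of $p_k$. It never \emph{runs} $\mathsf P$. It only does arithmetic on addresses and readings, looks up a letter of $p(\mathsf P,Q,k)$, performs a transition of $\mathcal U$, and computes $W_k$. Its running time is therefore polynomial in $k$, $\log Q$ and the length of $\mathsf P$.

By Kleene's recursion theorem, whose usual proof incurs only a polynomial overhead, there is a text $\mathsf P$ that runs this algorithm on $\mathsf P$ itself. Let $f_k$ be the rule it computes with parameters $(Q,k)$, and let $p_k=p(\mathsf P,Q,k)$. The work of $\mathcal U$ on $p_k$ takes time and space polynomial in $k$ and $\log Q$, apart from one sweep of the tape to write the padding or the dashes, which we build into $\mathcal U$. For large $Q$, this fits in $Q_k=2^kQ$ squares and $Q_k^2$ steps, for all $k$ at once.
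\end{proof}

We now define the CA $F$. Let $m=\lceil\sqrt Q\rceil$ and $S=A_0^{2m+1}\times\{0,1\}$. Site $i$ has one \emph{slot} for each of the positions $i-m,\ldots,i+m$, and one more bit, called the \emph{marker}. The \emph{logical symbol} at position $i$ is the symbol that occupies at least $m+1$ of the $2m+1$ slots for that position, and is $\blank$ if there is none. The CA sets all the markers to $0$. In every slot for position $i$, it writes the value of $f_0$ on the logical symbols at $i-1,i,i+1$, using the old marker at $i$ as a raw reading.

Fix $n\geq3$ and $\varepsilon$ with $\abs{1/\varepsilon-n}\leq1/4$. Sample the noise (the hits and the new symbols) on all of $\ZZ^2$. The markers are functions of the noise alone. They are independent, and equal $1$ with probability $\varepsilon/2$.

Consider a trajectory driven by this noise, and let $X_0$ be its array of logical symbols. Let $X_{k+1}$ be obtained from $X_k$ by the triple decoding of Proposition~\ref{prop:level}, applied on each coset of $\Lambda_k=L_k\ZZ\times T_k\ZZ$. Thus $X_k$ is an array on $\ZZ^2$, which we view as a run of $f_k$ with mesh $(L_k,T_k)$.

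It remains to specify its readings. Let $N_0(v)$ be the marker at $v-(0,1)$. Let $N_{k+1}(v)$ be the sum of $N_k$ over the $Q_k$ points that appear in~\eqref{eq:readings}, rescaled to the mesh $(L_k,T_k)$. Then $N_k(v)$ is a sum of $L_k$ markers. They lie in $L_k$ consecutive columns starting at that of $v$, one in each, and at most $T_k$ steps before $v$. Let $k_0$ be the least $k\geq1$ with $L_k\geq n^{10}$. We give $X_k$ the readings
\[
r_k=N_k\quad\text{if $k<k_0$},\qquad\qquad r_k\equiv\overline n\quad\text{if $k\geq k_0$}.
\]
Let $r'_{k+1}$ be the array obtained from $r_k$ by~\eqref{eq:readings}. It equals $r_{k+1}$ everywhere if $k\geq k_0$.

\subsection{Bad points}

The norm in which Proposition~\ref{prop:level} applies to $X_k$ is
\[
\norm{(i,t)}_k=\max\big\{\abs{i}/L_{k+1},\ \abs{t}/(D_kT_k)\big\}.
\]
Let $B_k(v,\rho)$ denote its balls, and set $R=4c$. We have $\norm{z}_{k+1}\leq\norm{z}_k/Q$. Hence, for large $Q$,
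\begin{equation}
\label{eq:scales}
B_0(0,R)+\cdots+B_{k-1}(0,R)\subseteq B_k(0,1/10).
\end{equation}

We define sets $E_k\subseteq\ZZ^2$ that depend only on the noise. A point $v=(i,t)$ is in $E_0$ if more than $m$ of the sites $i-m,\ldots,i+m$ are hit at time $t$, or if $r'_k(v)\neq r_k(v)$ for some $1\leq k\leq k_0$. With $\Gamma_k(v)=E_k\cap B_k(v,R)$, we let
\[
E_{k+1}=
\begin{cases}
\{v:\Gamma_k(v)\neq\varnothing\} & \text{if $k<k_0$,}\\
\{v:\text{$\Gamma_k(v)$ has diameter more than $1$ in $\norm{\cdot}_k$}\} & \text{if $k\geq k_0$.}
\end{cases}
\]
The run $X_0$ is exact outside $E_0$. Also, $E_0\subseteq E_1\subseteq\cdots\subseteq E_{k_0}$. It follows that
\begin{equation}
\label{eq:compatible}
\text{if $v\notin E_{k+1}$, then on $B_k(v,c)$ the array $r'_{k+1}$ equals $r_{k+1}$ and is compatible with $\Gamma_k(v)$.}
\end{equation}

\begin{lemma}
\label{lem:rare}
If $Q$ is large enough, independently of $n$ and $\varepsilon$, then for every $v$,
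\[
\sum_{k\geq k_0}\PP\big(\Gamma_k(v)\neq\varnothing\big)\leq1/10 .
\]
\end{lemma}

\begin{proof}
We first show that each of the $k_0+1$ conditions that define $E_0$ has probability at most $\eta=n^{-Q^{1/5}}$. For the first condition, the Chernoff bound gives $(4\varepsilon(1-\varepsilon))^m\leq n^{-m/20}\leq\eta$.

Let $1\leq k\leq k_0$, and write $L=L_k\geq Q$. The count $N=N_k(v)$ is binomial with parameters $L$ and $\varepsilon/2$. Suppose that $r'_k(v)\neq r_k(v)$. If $k<k_0$, then~\eqref{eq:settle} holds for some $\nu\leq L^{1/10}<n$. If $k=k_0$, then it fails for $\nu=n\leq L^{1/10}$. In both cases, $L/(2N)$ and $1/\varepsilon$ are separated by an interval of length $1/4$ contained in $(0,2L^{1/10}]$. Hence $\abs{2N/L-\varepsilon}\geq L^{-1/5}/16$.

By Hoeffding's inequality, this has probability at most $2\exp(-L^{3/5}/512)$. If $L>n$, then $L\geq\sqrt{Qn}$, and this bound is at most $\eta$. If $L\leq n$, then $k<k_0$ and~\eqref{eq:settle} forces $N\geq x$, where $x=L^{9/10}/3$. This has probability at most
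\[
\big(\mathrm e L\varepsilon/(2x)\big)^x\leq(5n^{-9/10})^x\leq\eta .
\]

For large $Q$, we have $T_k\leq L_k^3$, so $B_k(v,R)$ has at most $V_k=L_{k+1}^5$ points. We claim that
\begin{equation}
\label{eq:induction}
\PP(v\in E_k)\leq V_k^{-8}\qquad\text{for all $k\geq k_0$.}
\end{equation}
Since $L_{k+1}\leq L_k^3$ for $k\geq1$, we have $L_{k_0}\leq Qn^{30}$ and $V_{k_0}\leq n^{15\log Q+450}$. By~\eqref{eq:scales}, if $v\in E_{k_0}$, then $E_0$ meets $B_{k_0}(v,1)$. This has probability at most $(k_0+1)V_{k_0}\eta\leq V_{k_0}^2\eta\leq V_{k_0}^{-8}$.

For $k\geq k_0$, the event $\{u\in E_0\}$ depends only on the noise in $B_k(u,2/Q)$. By~\eqref{eq:scales}, the event $\{u\in E_k\}$ then depends only on the noise in $B_k(u,1/3)$. Two such events at distance more than $1$ are independent. Hence~\eqref{eq:induction} for $k$ gives $\PP(v\in E_{k+1})\leq V_k^2V_k^{-16}\leq V_{k+1}^{-8}$, because $L_{k+2}\leq L_{k+1}^{7/4}$ for $k\geq1$. This proves~\eqref{eq:induction}. The sum in the statement is at most $\sum_kV_k^{-7}\leq1/10$.
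\end{proof}

Call a point $v$ \emph{$k$-safe} if $\norm{v-u}_j>a+1$ for all $j\geq k$ and all $u\in E_j$. The next lemma says that a non-blank symbol at a safe point must be supported by all the higher levels. It holds for every trajectory.

\begin{lemma}
\label{lem:chain}
Each $X_k$ is sound outside $E_k$. If $v$ is $k$-safe and $X_k(v)\neq\blank$, then there are points $v=v_k,v_{k+1},\ldots$ such that, for all $j\geq k$,
\[
X_j(v_j)\neq\blank,\qquad v_j\notin E_j,\qquad t(v_{j+1})<t(v_j),
\]
and $v_{j+1}$ lies in the coset to which $X_j(v_j)$ belongs. In particular, $v_{j+1}\in v_j+\Lambda_j$.
\end{lemma}

\begin{proof}
A run that is sound for $f_k$ is sound for the underlying colony rule, since blanks are always sound. The first claim thus follows by induction from~\eqref{eq:compatible} and Proposition~\ref{prop:level}(a).

Suppose that $v_k,\ldots,v_j$ have been found, with $v_{i+1}\in B_i(v_i,c)$ for $k\leq i<j$. By~\eqref{eq:scales}, $\norm{v_j-v}_j\leq1/10$. So $v_j$ is at distance more than $a$ from $E_j$, and $v_j\notin E_{j+1}$. Proposition~\ref{prop:level}(b) with $\Gamma=\Gamma_j(v_j)$ gives $v_{j+1}$.
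\end{proof}

\subsection{The ergodic case}

Let $Z_k$ be the union of the balls $B_j(u,a+1)$ over $j<k$ and $u\in E_j$. Then $Z=\bigcup_kZ_k$ is the set of points that are not $0$-safe. A \emph{path} is a sequence of points whose steps have the form $(\delta,-1)$ with $\abs\delta\leq1$.

\begin{lemma}
\label{lem:percolation}
Almost surely, $Z$ contains no infinite path.
\end{lemma}

\begin{proof}
We show by induction that every path in $Z_k$ of diameter at least $1$ in $\norm{\cdot}_k$ meets $E_k$. This is vacuous for $k=0$. Consider a path in $Z_{k+1}$ of diameter at least $1$ in $\norm{\cdot}_{k+1}$, and suppose that it starts at a point $v\notin E_{k+1}$. The path leaves $B_k(v,R)$.

Measure distances in $\norm{\cdot}_k$. For the points within $a+1$ of $\Gamma_k(v)$, the distances from $v$ lie in an interval of length $2a+3$. Since $R\geq4a+20$, the ball $B_k(v,R-a-2)$ contains an annulus of width $3$ around $v$ that is at distance more than $a+1$ from $E_k$. A crossing of this annulus is a path in $Z_k$ of diameter at least $1$ that avoids $E_k$. This contradicts the induction hypothesis.

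Now fix $v$. By Lemma~\ref{lem:rare} and the Borel--Cantelli lemma, there is almost surely a $k$ such that $\Gamma_j(v)=\varnothing$ for all $j\geq k$. Then $Z\cap B_k(v,2)$ is contained in $Z_k$ and avoids $E_k$. So no infinite path in $Z$ starts at $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Choose $k\geq k_0$ with $n\in W_k$, and consider any bi-infinite trajectory driven by the noise. Since $f_k(\,\cdot\,;\overline n)=\blank$, soundness forces $X_k$ to be blank outside $E_k$. By Lemma~\ref{lem:chain}, $X_0$ is blank outside $Z$.

The symbol $X_0(v)$ is determined by the noise and by the values of $X_0$ at the three parents of $v$. If two bi-infinite trajectories had different logical symbols somewhere, they would therefore disagree along an infinite path, and this path would lie in $Z$. By Lemma~\ref{lem:percolation}, the noise almost surely determines $X_0$, and hence the whole trajectory.

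By compactness, it follows that almost surely, the pattern in a given finite window at time $0$ is the same for all configurations at time $-t$, once $t$ is large enough. This is a coupling from the past, and it implies uniform ergodicity~\cite[Sec.~3.1]{MST19}.
\end{proof}

\subsection{The non-ergodic case}

Assume now that $n\notin W$. On the readings $r_k$, the rule $f_k$ is then the colony rule.

Applying the three codes in turn transforms a configuration $x_{k+1}\in A_{k+1}^\ZZ$ into a configuration $x_k\in A_k^\ZZ$, with one colony on each interval $[iQ_k,(i+1)Q_k)$. If $x_{k+1}$ has no blank, neither has $x_k$. By compactness, there is an infinite sequence $(x_k)_{k\geq0}$ of configurations without blanks, each coding the next. We call it the \emph{full} sequence. The \emph{empty} sequence, in which every $x_k$ is all blank, has the same coding property.

Take either sequence. Start $F_\varepsilon$ at time $0$ with the slots filled according to $x_0$, and with the markers given by the noise at time $0$. Extend $X_0$ by blanks to negative times. Then every $X_k$ starts at time $0$ in the sense of Remark~\ref{rem:start}. At time $0$, it equals $x_k$ on $\Lambda_k$ and is blank elsewhere. Lemma~\ref{lem:chain} remains valid, with $t(v_{j+1})\leq\max\{t(v_j)-1,0\}$. Thus
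\begin{equation}
\label{eq:origin}
\text{in Lemma~\ref{lem:chain}, we have $t(v_j)=0$, and hence $v_j\in\Lambda_j$, for all large $j$.}
\end{equation}

Let $K_0=\{0\}$ and $K_{k+1}=K_k+B_k(0,c)$. By~\eqref{eq:scales}, $K_k\subseteq B_k(0,1/10)$.

\begin{lemma}
\label{lem:regular}
If $v\in\Lambda_k$ and every point of $v+K_k$ is $k$-safe, then $X_k$ is regular at $v$.
\end{lemma}

\begin{proof}
Suppose that $X_k(v)\neq\blank$. The points $v_j$ of Lemma~\ref{lem:chain} with $j>k$ are congruent modulo $\Lambda_{k+1}$, so~\eqref{eq:origin} gives $v_{k+1}\in\Lambda_{k+1}$. Hence $X_k(v)$ belongs to the coset of the origin, as required.

We prove exactness by induction. It is clear for $k=0$. Let $v$ satisfy the hypothesis at level $k+1$, so that $v\notin E_{k+1}$. Let $\Gamma$ be the $(a+2)$-neighbourhood of $\Gamma_k(v)$ in $\norm{\cdot}_k$. It has diameter at most $2a+5\leq3a$, and is empty if $k<k_0$.

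Let $u$ be a point of $\Lambda_k\cap B_k(v,c)$ outside $\Gamma$. The points of $u+K_k$ are at distance more than $a+1$ from $E_k$. They are also $(k+1)$-safe, since they lie in $v+K_{k+1}$. So they are $k$-safe, and $X_k$ is regular at $u$. By~\eqref{eq:compatible} and Proposition~\ref{prop:level}(c), $X_{k+1}$ is exact at $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Call a point $u$ \emph{clear} if $\Gamma_k(u)=\varnothing$ for all $k$. The conditions for $k<k_0$ follow from the one for $k_0$. So by Lemma~\ref{lem:rare}, each point is clear with probability at least $9/10$. Let $u$ be clear, with $t(u)\geq0$. In particular, $u$ is $0$-safe.

For the empty sequence, Lemma~\ref{lem:chain} and~\eqref{eq:origin} show that $X_0(u)=\blank$.

For the full sequence, we show that $X_0(u)\neq\blank$. Set $u_0=u$. Given $u_k\in\Lambda_k$ with $t(u_k)>0$, let $w_k$ be the point of $\Lambda_{k+1}$ such that $u_k\in w_k+[0,L_{k+1})\times(-T_{k+1},0]$, and set $u_{k+1}=w_k-(0,T_{k+1})$. Then $0\leq t(u_{k+1})<t(u_k)$. So we reach an index $\ell$ with $t(u_\ell)=0$, and $X_\ell(u_\ell)\neq\blank$.

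For $k<\ell$, we have $\norm{w_k-u}_k\leq M+1$ by~\eqref{eq:scales}. Since $u$ is clear and $R=4c$, every point of $B_k(w_k,c+1)$ is $k$-safe. Thus $w_k\notin E_{k+1}$, and by Lemma~\ref{lem:regular}, $X_k$ is regular on $\Lambda_k\cap B_k(w_k,c)$. By Proposition~\ref{prop:level}(d), $X_{k+1}(u_{k+1})\neq\blank$ implies $X_k(u_k)\neq\blank$. Descending from $\ell$ to $0$, we get $X_0(u)\neq\blank$.

At every position and every time, the logical symbol is therefore non-blank with probability at least $9/10$ in one process, and at most $1/10$ in the other. This event depends on finitely many sites. Averaging each process over space and time, and taking a weak limit point, gives two distinct invariant measures that are shift-invariant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nilpotent}]
Take $W=\varnothing$, and modify $F$ so that it writes $\blank$ in the slots for position $i$ unless one of the markers at $i-m,\ldots,i+m$ equals $1$. Since $F$ clears all the markers, $F^2$ is now constant. For $\varepsilon=1/3$, the modification takes effect at a given point with probability at most $(5/6)^{2m+1}\leq3^{-m/20}$. Add to $E_0$ the points for which these $2m+1$ markers all vanish. Lemma~\ref{lem:rare} and the proof of Theorem~\ref{thm:main}(b) apply without further change.
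\end{proof}

\section{Open problems}
\label{sec:open}

By Theorem~\ref{thm:uniform}(a), $F_\varepsilon$ is ergodic if and only if, for every cylinder $[w]$ and every $\delta>0$, there is a $t$ such that the oscillation of $F_\varepsilon^t(\,\cdot\,,[w])$ is less than $\delta$. The ergodic region is therefore always an effective $G_\delta$ set, and $\{n:F_{1/n}\text{ is ergodic}\}$ is a $\Pi^0_2$ set. Theorem~\ref{thm:main} realizes all the $\Sigma^0_1$ sets of integers $n\geq3$.

\begin{openproblem}
Can every $\Pi^0_2$ set be realized?
\end{openproblem}

Theorem~\ref{thm:main} says nothing about the values of $\varepsilon$ between the prescribed intervals. At a fixed noise level, our automaton measures $\varepsilon$ only with finite precision.

\begin{openproblem}
Can phase transitions accumulate at a positive noise level? Can the non-ergodic region be a single point, or a Cantor set?
\end{openproblem}

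Theorem~\ref{thm:tail} does not address the second part of Problem~4 of~\cite{MST19}.

\begin{openproblem}
Is the invariant measure of every ergodic PCA isomorphic to a Bernoulli process?
\end{openproblem}

\end{document}
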